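\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Riemann Hypothesis in Goldbach's Problem]{On the Limits of the Generalized Riemann Hypothesis in Goldbach's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hardy and Littlewood deduced from the Generalized Riemann Hypothesis that at most $O(X^{1/2+\varepsilon})$ even numbers up to $X$ are not sums of two primes. On the same hypothesis we construct a set of primes of positive relative density which satisfies the resulting character sum estimates, and for which the exponent $1/2$ is attained. We also show that the error term $N\log^3N$ in Fujii's formula is best possible in the same sense.
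\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let
\[ \psi_2(n)=\sum_{m+m'=n}\Lambda(m)\Lambda(m') \]
be the weighted number of Goldbach representations of $n$. Its expected size is $n\mathfrak S(n)$, where the singular series $\mathfrak S(n)$ vanishes for odd $n$ and is $\gg1$ for even $n$. In 1924 Hardy and Littlewood \cite{HL} obtained the following from the Generalized Riemann Hypothesis (GRH) for Dirichlet $L$-functions.

\begin{theorem*}[Hardy--Littlewood] On GRH,
\begin{equation}\label{HL} \sum_{n\le X}\big(\psi_2(n)-n\mathfrak S(n)\big)^2\ll X^{5/2+\eps}. \end{equation}
Hence all but $O(X^{1/2+\eps})$ even numbers up to $X$ are sums of two primes.
\end{theorem*}

Goldston \cite{Gol} replaced $X^\eps$ by a power of $\log X$; see \cite{BG} for a survey. Following work of Pintz and Alth\"ofer \cite{PA}, Li and Liu \cite{LL} recently reached the exponent $1/2$ assuming only that all zeros have real part at most some $\Theta<11/12$.

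A second classical problem is the average of $\psi_2(n)$. Goldston and Suriajaya \cite{GS} put the formula of Fujii \cite{Fuj} in the form
\[ \sum_{n\le N}\psi_2(n)=\frac{N^2}2-2\sum_\rho\frac{N^{\rho+1}}{\rho(\rho+1)}+E(N)+O(N),\qquad E(N)=\sum_{m+n\le N}(\Lambda(m)-1)(\Lambda(n)-1), \]
where $\rho$ runs over the nontrivial zeros of $\zeta(s)$. They bounded $E(N)$ by means of
\[ H(x)=\int_0^x(\psi(u)-u)^2\,du,\qquad J(x,h)=\int_0^x(\psi(u+h)-\psi(u)-h)^2\,du . \]
The Riemann Hypothesis gives $H(x)\ll x^2$, and $J(x,h)\ll hx\log^2x$ for $1\le h\le x$. In this way they recovered the following result of \cite{LZ}.

\begin{theorem*}[Languasco--Zaccagnini] On the Riemann Hypothesis, $E(N)\ll N\log^3N$. \end{theorem*}

In the other direction $E(N)=\Omega(N\log\log N)$, by Bhowmik and Schlage-Puchta \cite{BS}. In \cite{GS} the upper bound is improved under pair correlation hypotheses, and it is asked whether $E(N)=o(N\log N)$.

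A proof of GRH has now been announced by Alp\"oge, and a written account is given in \cite{Liu}. We keep GRH as a stated hypothesis, and ask whether the two theorems above have exhausted it. It enters these problems through estimates of the type
\begin{equation}\label{GRH} \sum_{p\le x}\chi(p)p^{-it}\log p=\mathbf 1_{\chi\text{ principal}}\int_1^xu^{-it}\,du+O\big(x^{1/2}\log^2(qx(|t|+2))\big) \end{equation}
for characters $\chi$ modulo $q$ and real $t$, which is a standard consequence of GRH and the explicit formula (compare \cite[Section 13.1]{MV}). Call a set $\cP$ of primes \emph{regular of density $\delta$} if, for all fixed $B\ge1$ and $\eps>0$,
\begin{equation}\label{reg} \sum_{\substack{p\le x\\ p\in\cP}}\chi(p)p^{-it}\log p=\delta\sum_{p\le x}\chi(p)p^{-it}\log p+O\big(x^{1/2}(\log x)^{1+\eps}\big)\qquad (q\le x^B,\ |t|\le x^B). \end{equation}
The error in \eqref{reg} is smaller than the error in \eqref{GRH}, so in this range \eqref{GRH} does not distinguish a regular set, suitably weighted, from the set of all primes. If $\delta=1/3$, for example, then every Euler product $\prod_{p\in\cP}(1-\chi(p)p^{-s})^{-3}$ is $L(s,\chi)$ times a function which is holomorphic and nonzero for $\operatorname{Re}s>1/2$.

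Let $\Ex_\cP(X)$ be the number of even $n\le X$ which are not sums of two elements of $\cP$. Our main result is the following.

\begin{Theorem}\label{thm1} Assume GRH, and let $0<\delta<1/2$. There is a regular set $\cP$ of density $\delta$ such that $\Ex_\cP(X)=\Omega(X^{1/2-\eps})$ for every $\eps>0$.
\end{Theorem}

The argument of Hardy and Littlewood applies to every regular set, and so the extremal exponent is determined.

\begin{corollary}\label{cor1} Assume GRH, and let $0<\delta<1/2$. As $\cP$ runs over the regular sets of density $\delta$,
\[ \max_\cP\ \limsup_{X\to\infty}\frac{\log\Ex_\cP(X)}{\log X}=\frac12 . \]
\end{corollary}

For Fujii's formula, put $\Lambda_\cP(p)=\delta^{-1}\mathbf 1_{p\in\cP}\log p$ at primes and $\Lambda_\cP(n)=\Lambda(n)$ elsewhere. Define $\psi_{2,\cP}$, $E_\cP$, $H_\cP$ and $J_\cP$ by writing $\Lambda_\cP$ for $\Lambda$.

\begin{Theorem}\label{thm2} Assume GRH, and let $0<\delta<1$. There is a regular set $\cP$ of density $\delta$ with
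\begin{equation}\label{HJ} H_\cP(x)\ll x^2\log^2x,\qquad J_\cP(x,h)\ll hx\log^2x\qquad(x\ge2,\ 1\le h\le x), \end{equation}
for which $E_\cP(N)\ll N\log^3N$ and $E_\cP(N)=\Omega(N\log^3N)$.
\end{Theorem}

We do not improve either classical bound for the full set of primes, and the question in \cite{GS} remains open. What we prove is that no improvement follows from \eqref{GRH} with $q$ and $t$ of polynomial size. One has to use something that regular sets lack, such as the bilinear decompositions of $\Lambda$ or finer information on the zeros.

Constructions showing that classical estimates are optimal are familiar for Beurling primes \cite{DMV,BDV}. From \cite{DMV} we take the plan of first designing a density and then sampling from it, and Theorem \ref{thm2} needs little more than this. Sumsets of dense sets of primes are studied in \cite{LP,AS}, but without square-root error terms.

The exceptions in Theorem \ref{thm1} form a translate of a Bohr set. A Bohr set of small rank contains long arithmetic progressions, along which \eqref{reg} controls the average number of representations. We therefore take the rank to be nearly $\log X$. One family of frequencies gives \eqref{reg} up to a factor $X^{o(1)}$, and a second family, of which each prime sees only a few members, reduces this loss. The major arcs are removed exactly by a convexity argument. The count in Lemma \ref{lem1} is a variant of Odlyzko's lemma \cite{Odl}. Lemma \ref{lem2} uses the Boolean model of stochastic geometry and the colouring method for dependent sums \cite{Jan}.

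We write $e(u)=e^{2\pi iu}$ and $\TT=\mathbb R/\ZZ$, and $\|u\|$ is the distance from a real number $u$ to $\ZZ$.

\section{Theorem \ref{thm3} and proof of Theorem \ref{thm1}}

We deduce Theorem \ref{thm1} from a statement at a single scale.

\begin{Theorem}\label{thm3} Assume GRH. Fix $0<\delta<1/2$, $0<\eps<1/100$ and $B\ge1$. For all large $X$ there are a set $\mathcal N\subset[X,3X]$ of $\lceil X^{1/2-11\eps}\rceil$ even integers and numbers $y(p)\in[0,1]$, for $X^\eps<p\le3X$, such that
\begin{equation}\label{miss} y(p)y(p')=0\qquad\text{whenever }p+p'\in\mathcal N, \end{equation}
and, for $X^\eps\le x\le3X$, $q\le X^B$ and $|t|\le X^B$,
\begin{equation}\label{small} \bigg|\sum_{X^\eps<p\le x}(y(p)-\delta)\chi(p)p^{-it}\log p\bigg|\le x^{1/2}(\log x)^{1+\eps}. \end{equation}
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm1} from Theorem \ref{thm3}]
For $\nu\ge1$ apply Theorem \ref{thm3} with $\eps_\nu=1/(100+\nu)$, $B=\nu$ and a large $X_\nu$, chosen so that $Y_\nu:=X_\nu^{\eps_\nu}\ge(3X_{\nu-1})^2$ when $\nu\ge2$. This gives a set $\mathcal N_\nu$ and defines $y$ on $(Y_\nu,3X_\nu]$. Put $y(p)=\delta$ for all other primes.

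Now reset $y(p)$ to $0$ whenever $p=N-n$ with $N\in\mathcal N_\nu$ and $1\le n\le Y_\nu$. These primes lie in $[X_\nu/2,3X_\nu]$, and the sum of their logarithms is at most $X_\nu^{1/2}$ if $X_\nu$ is large. After this change \eqref{miss} holds for all pairs of primes and every $\mathcal N_\nu$.

We claim that, for fixed $B$ and $\eps$,
\begin{equation}\label{yreg} \sum_{p\le x}(y(p)-\delta)\chi(p)p^{-it}\log p\ll x^{1/2}(\log x)^{1+\eps}\qquad(q,|t|\le x^B). \end{equation}
Let $Y_\nu\le x<Y_{\nu+1}$ with $\nu$ large. The earlier stages and the reset values contribute $O(x^{1/2})$. Stage $\nu$ is covered by \eqref{small} if $x\le X_\nu^2$, and otherwise contributes $O(X_\nu)=O(x^{1/2})$. This proves \eqref{yreg}.

Put each prime $p$ into $\cP$ independently with probability $y(p)$. Almost surely no element of any $\mathcal N_\nu$ is a sum of two elements of $\cP$, so $\Ex_\cP(3X_\nu)\ge X_\nu^{1/2-11\eps_\nu}$. Since $\sum_{p\le x}\log^2p\ll x\log x$, Hoeffding's inequality shows that
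\[ \bigg|\sum_{p\le x}(\mathbf 1_{p\in\cP}-y(p))\chi(p)p^{-it}\log p\bigg|>x^{1/2}\log x\log\log x \]
has probability $O(x^{-A})$ for every $A$. It is enough to consider integers $x$, and $t\in x^{-2}\ZZ$, which leaves $x^{O(B)}$ pairs $(\chi,t)$ for each $x$. By the Borel--Cantelli lemma and \eqref{yreg}, $\cP$ is almost surely regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Implied constants may depend on $\delta$, $\eps$ and $B$. Let $\ell=\log X$ and
\[ m=\lceil100\ell\rceil,\qquad d=\Big\lfloor\frac{\ell}{\log^2\ell}\Big\rfloor,\qquad j=\lfloor\log^3\ell\rfloor,\qquad b=\Big\lfloor\frac{\ell}{j\sqrt{\log\ell}}\Big\rfloor . \]
Let $K$ be the least odd positive integer with $K^d\ge X^{1/2+10\eps}$. Then $\log K\asymp\log^2\ell$ and $K^d\sim X^{1/2+10\eps}$, while
\begin{equation}\label{o1} \ell^d,\quad K^j,\quad b^j,\quad j^{jb}\qquad\text{are all }X^{o(1)}. \end{equation}

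In the group $G=(\ZZ/K\ZZ)^{d+j}$ consider the boxes $Q_0=\prod_i[-m_i,m_i]$, $Q_1=\prod_i[-s_i,s_i]$ and $Q_2=Q_0+Q_1$, where
\[ m_i=2m,\quad s_i=2md^2\quad(i\le d),\qquad\qquad m_i=\lfloor K/j^2\rfloor,\quad s_i=\lfloor K/20\rfloor\quad(i>d). \]
The first $d$ sides of $Q_2$ have at most $\ell^4$ elements, and the others at most $K/4$. Since $\sum_im_i/s_i=o(1)$,
\begin{equation}\label{Qsize} |Q_2|\sim|Q_1|=X^{o(1)}. \end{equation}

Take a prime $R\in[X^{\eps/20},2X^{\eps/20}]$ and a multiple $X_0$ of $2R$ in $[X,2X]$. The letter $a$ will run over the integers with $0<|a|<R/2$. Put $z_a=0$ for $a>0$ and $z_a=X_0$ for $a<0$. Assign tuples $\sigma(a)=\sigma(-a)\in\{1,\dots,b\}^j$ as evenly as possible, so that each tuple is used for a proportion at most $3b^{-j}$ of the $a$. Given $\theta\in\TT^d$ and $\theta'=(\theta'_{i,s})_{i\le j,\,s\le b}\in\TT^{jb}$, put
\[ \vartheta_a=\vartheta_{-a}=\big(\theta,\theta'_{1,\sigma_1(a)},\dots,\theta'_{j,\sigma_j(a)}\big)\in\TT^{d+j}. \]

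A \emph{test} is a triple $\tau=(\chi,t,x)$ as in \eqref{small} with $x\in\ZZ$ and $t\in X^{-2}\ZZ$. There are $X^{O(1)}$ tests, and to prove \eqref{small} it suffices to bound the sum by $O(x^{1/2}\ell^{1+\eps/2})$ for each of them. Let
\[ S_{a,\tau}(\alpha)=\sum_{\substack{X^\eps<p\le x\\ p\equiv a\ (\mathrm{mod}\ R)}}\chi(p)p^{-it}(\log p)\,e((p-z_a)\alpha). \]
Let $\mathfrak M$ be the set of $\alpha\in\TT$ with $\|q_1\alpha\|\le X^{-1/2}$ for some $1\le q_1\le X^{1/2-\eps}$. Its measure is at most $2X^{-\eps}$. By Parseval's identity and the Brun--Titchmarsh inequality there is an absolute constant $C_0$ such that
\[ F_{a,\tau}(\alpha):=\frac{R}{C_0x\ell}\,|S_{a,\tau}(\alpha)|^2\,\mathbf 1_{\alpha\notin\mathfrak M}\qquad\text{satisfies}\qquad\int_\TT F_{a,\tau}\le1 . \]

Identify the dual of $G$ with $\mathcal K=\{k\in\ZZ^{d+j}:|k_i|<K/2\text{ for all }i\}$. For $Q=Q_1,Q_2$ let
\[ \mu_Q(k)=\frac1{|Q||G|}\Big|\sum_{c\in Q}e(k\cdot c/K)\Big|^2, \]
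and let $\mathcal M$ be the set of translates modulo $K$ of these two measures. Thus $|\mathcal M|\le X$. Each $\mu\in\mathcal M$ is a product of probability measures $\mu_i$ with
\begin{equation}\label{atoms} \max\mu_i\le\ell^4/K\quad(i\le d),\qquad\max\mu_i\le1/4\quad(i>d). \end{equation}
Finally put $\mathcal B_a=\{k\in\mathcal K:k\cdot\vartheta_a\in\mathfrak M\}$. The next two lemmas are proved in Section 3.

\begin{lem}\label{lem1} There are $\theta$ and $\theta'$ such that, for every $a$, every test $\tau$ and every $\mu\in\mathcal M$,
\begin{gather}
\sum_{k\in\mathcal K}\mu(k)F_{a,\tau}(k\cdot\vartheta_a)\le2^j,\label{one}\\
\sum_{a'}\sum_{k\in\mathcal K}\mu(k)F_{a',\tau}(k\cdot\vartheta_{a'})\le R\,\ell^{\eps/2},\label{all}\\
|\mathcal B_a|\le X^{-\eps+o(1)}|G|.\label{bad}
\end{gather}
\end{lem}

Fix such $\theta$ and $\theta'$. Let $\varphi$ be the $m$-fold convolution of the indicator function of $[-1/2,1/2]$. For $c\in G$ and $u\in\TT^{d+j}$ put
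\[ \varphi_c(u)=\prod_i\ \sum_{n\equiv c_i\ (\mathrm{mod}\ K)}\varphi(Ku_i-n). \]
These functions are nonnegative, and $\sum_c\varphi_c=1$. By Poisson summation,
\begin{equation}\label{Poisson} \varphi_c(u)=\frac1{|G|}\sum_{k\in\ZZ^{d+j}}\Phi(k)\,e\big(k\cdot(u-c/K)\big),\qquad\Phi(k)=\prod_i\Big(\frac{\sin(\pi k_i/K)}{\pi k_i/K}\Big)^m . \end{equation}
Here $|\Phi|\le1$, and $\sum_{k\notin\mathcal K}|\Phi(k)|\le(d+j)(2K)^{d+j}(2/\pi)^m\le X^{-10}$.

For functions on $G$ write $\langle f,g\rangle=\sum_cf(c)g(c)$, and take all norms with respect to counting measure. Let $\Pi_a$ be the orthogonal projection onto the span of the characters $e(k\cdot c/K)$ with $k\in\mathcal B_a$. As $\mathcal B_a=-\mathcal B_a$, its matrix is real and symmetric. Define
\[ v_{a,\tau}(c)=\frac1{|G|}\sum_{k\in\mathcal K\setminus\mathcal B_a}\Phi(k)S_{a,\tau}(k\cdot\vartheta_a)\,e(-k\cdot c/K). \]
The real and imaginary parts of $v_{a,\tau}$ lie in $\ker\Pi_a$.

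\begin{lem}\label{lem2} There are functions $w_a:G\to[0,1]$ such that
\begin{enumerate}
\item[(i)] $w_a(c)w_{-a}(c')=0$ whenever $c+c'\in Q_0$;
\item[(ii)] $\Pi_a(w_a-\delta)=0$;
\item[(iii)] $\sum_a\langle w_a-\delta,v_{a,\tau}\rangle\ll x^{1/2}\ell^{1+\eps/2}$ for every test $\tau$.
\end{enumerate}
\end{lem}

No prime $p>X^\eps$ is divisible by $R$, so we may define
\[ y(p)=\sum_{c\in G}w_a(c)\,\varphi_c\big((p-z_a)\vartheta_a\big)\in[0,1],\qquad p\equiv a\ (\mathrm{mod}\ R). \]
Then $y(p)-\delta$ is the same sum with $w_a-\delta$ in place of $w_a$. Insert \eqref{Poisson}. The terms with $k\in\mathcal B_a$ vanish by (ii), and therefore
\[ \sum_{X^\eps<p\le x}(y(p)-\delta)\chi(p)p^{-it}\log p=\sum_a\langle w_a-\delta,v_{a,\tau}\rangle+O(X^{-9}). \]
Now (iii) gives \eqref{small}.

By the box principle and \eqref{o1}, the number of multiples $h$ of $2R$ in $[0,X]$ with
\[ \|h\theta_i\|\le1/K\quad(i\le d),\qquad\|h\theta'_{i,s}\|\le1/(2j^2)\quad(i\le j,\ s\le b) \]
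is at least $X/(2RK^d(2j^2)^{jb})\ge X^{1/2-11\eps}$. Choose $\mathcal N$ among the numbers $X_0+h$.

Suppose that $p+p'=X_0+h$ and $p\equiv a\pmod R$. Then $p'\equiv-a\pmod R$, and the points $u=(p-z_a)\vartheta_a$ and $u'=(p'-z_{-a})\vartheta_a$ have sum $h\vartheta_a$. If $\varphi_c(u)\varphi_{c'}(u')\ne0$, then $c_i+c_i'$ is within $m+K\|h\vartheta_{a,i}\|\le m_i$ of a multiple of $K$ for every $i$. Thus $c+c'\in Q_0$, and (i) gives \eqref{miss}.
\end{proof}

\section{Proofs of Lemmas \ref{lem1} and \ref{lem2}}

Both families of frequencies are chosen by means of the following moment inequality.

\begin{lem}\label{lem3} Let $(a,k)$ be a random pair taking finitely many values, with $k\in\ZZ^n$. Suppose that $\mathbb P(k\in W)\le\beta$ for every subspace $W\subset\mathbb Q^n$ of dimension less than $r$. If the functions $F_a:\TT\to[0,1/\beta]$ satisfy $\int F_a\le1$, then
\[ \int_{\TT^n}\big(\EE\,F_a(k\cdot\theta)\big)^r\,d\theta\le2^r . \]
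\end{lem}

\begin{proof}[Proof of Lemma \ref{lem3}]
Expand the power using independent copies $(a_i,k_i)$, $i\le r$. Call $i$ \emph{old} if $k_i$ is in the span of $k_1,\dots,k_{i-1}$. The remaining $k_i$ are linearly independent, so the corresponding $k_i\cdot\theta$ are independent and uniform on $\TT$. Hence $\int\prod_iF_{a_i}(k_i\cdot\theta)\,d\theta\le\prod_{i\text{ old}}\beta^{-1}$. Given the earlier copies, $i$ is old with probability at most $\beta$. Each index therefore multiplies the expectation of this product by at most $2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem1}]
We first show that
\begin{equation}\label{minor} F_{a,\tau}(\alpha)\le X^{1/2+5\eps}. \end{equation}
If $\alpha\notin\mathfrak M$, then Dirichlet's theorem gives a reduced fraction $a_1/q_1$ with $X^{1/2-\eps}<q_1\le X^{1/2}$ and $|\alpha-a_1/q_1|\le X^{-1+\eps}$. Detect the congruence by characters modulo $R$; the absolute values of the coefficients have sum $1$. Expand $e(pa_1/q_1)$ in characters modulo $q_1$; each coefficient is at most $q_1^{1/2}/\phi(q_1)$, and the primes dividing $q_1$ contribute $O(\ell)$. For each character modulo $R$, at most one character modulo $q_1$ makes the product with $\chi$ principal. By \eqref{GRH} and partial summation,
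\[ S_{a,\tau}(\alpha)\ll X^\eps\Big((q_1x)^{1/2}\ell^2+\frac{xq_1^{1/2}}{\phi(q_1)}\Big)\ll x^{1/2}X^{1/4+2\eps}, \]
which gives \eqref{minor}.

Now choose $\theta$ and $\theta'$ uniformly and independently. Split $k=(k',k'')$ and $\mu=\mu'\times\mu''$ according to the first $d$ and last $j$ coordinates, and write $\vartheta_a=(\theta,\vartheta_a'')$. Put
\[ F'_a(\alpha)=\sum_{k'}\mu'(k')F_{a,\tau}(k'\cdot\theta+\alpha). \]

Let $r=\lfloor\eps d\rfloor$. A vector in a subspace $W\subset\mathbb Q^d$ is determined by a suitable fixed set of $\dim W$ coordinates. So if $\dim W<r$, then \eqref{atoms} gives
\[ \mu'(W)\le(\ell^4/K)^{d-r}\le X^{-(1-\eps)(1/2+10\eps)+o(1)}\le X^{-1/2-5\eps}. \]
By Lemma \ref{lem3} and \eqref{minor}, for fixed $\alpha$ the probability that $F'_a(\alpha)>2^j/3$ is at most $(6\cdot2^{-j})^r$. As $jr\gg\ell\log\ell$, this is smaller than any fixed power of $1/X$. Conditioning on $\theta'$, we conclude that with probability $1-o(1)$
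\begin{equation}\label{stage1} F'_a(k''\cdot\vartheta_a'')\le2^j/3\qquad\text{for all }a,\ \tau,\ \mu,\ k''. \end{equation}
This implies \eqref{one}.

Next condition on $\theta$. We have $k''\cdot\vartheta_a''=g\cdot\theta'$, where $g=(g_1,\dots,g_j)\in(\ZZ^b)^j$ and $g_i$ is $k_i''$ times the $\sigma_i(a)$-th basis vector. Let $k''$ have distribution $\mu''$, and suppose for the moment that $\sigma$ is uniform and independent of $k''$, so that the $g_i$ are independent. For a subspace $W\subset(\mathbb Q^b)^j$ put
\[ W_i=\{w_i:\ w\in W,\ w_1=\dots=w_{i-1}=0\},\qquad\text{so that}\quad\sum_i\dim W_i=\dim W . \]
Given $g_1,\dots,g_{i-1}$, the event $g\in W$ confines $g_i$ to at most one coset of $W_i$. At most $\dim W_i$ basis vectors lie in $W_i$, and any other basis vector has at most one multiple in that coset. If $\dim W\le jb/4$, then by \eqref{atoms} and the inequality of the means,
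\[ \mathbb P(g\in W)\le\prod_{i\le j}\Big(\frac14+\frac{\dim W_i}b\Big)\le2^{-j}. \]
If instead $\sigma=\sigma(a)$ with $a$ uniform, this probability is at most $3\cdot2^{-j}$.

Apply Lemma \ref{lem3} to the pair $(a,g)$ and the functions $\min(F_a',2^j/3)$, now with $r=\lfloor jb/4\rfloor$. We find that $\EE\min(F_a'(g\cdot\theta'),2^j/3)\le\ell^{\eps/2}$ outside a set of $\theta'$ of measure at most $(2\ell^{-\eps/2})^r$. As $r\log\ell\gg\ell\sqrt{\log\ell}$, this measure is again smaller than any fixed power of $1/X$. When \eqref{stage1} holds the truncation has no effect. Hence, with probability $1-o(1)$, \eqref{all} holds for all $\tau$ and $\mu$.

Finally $k\cdot\vartheta_a$ is uniform for $k\ne0$, so the expected size of $\mathcal B_a$ is at most $1+2X^{-\eps}|G|$. The set $\mathcal B_a$ depends on $a$ only through $\sigma(a)$, which takes $b^j=X^{o(1)}$ values. Markov's inequality gives \eqref{bad} for all $a$ with probability at least $1/2$.
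\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
For each $a>0$ let $\Xi_a$ be a random subset of $G$. Each point is included with probability $p_0$, where $(1-p_0)^{|Q_1|}=1/2$, and all these choices are independent. Define
\[ \omega_a(c)=\mathbf 1_{\Xi_a\cap(c+Q_1)\ne\emptyset},\qquad\omega_{-a}(c)=\mathbf 1_{\Xi_a\cap(-c+Q_2)=\emptyset}\qquad(a>0). \]
If $c+c'\in Q_0$, then $c+Q_1\subset-c'+Q_2$, and so
\begin{equation}\label{disjoint} \omega_a(c)\omega_{-a}(c')=0 . \end{equation}
The mean $\kappa_a=\EE\,\omega_a(c)$ depends only on the sign of $a$, and is $1/2+o(1)$ by \eqref{Qsize}. We will obtain $w_a$ by a small correction of $(\delta/\kappa_a)\omega_a$ which does not enlarge its support.

Colour $G$ greedily with $\Delta\le|Q_2-Q_2|=X^{o(1)}$ colours, so that distinct points of one colour have disjoint boxes $c+Q_2$. Within a colour class the $\omega_a(c)$ are independent. H\"older's inequality and Hoeffding's lemma give, for real $v$ and $\lambda$,
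\begin{equation}\label{subg} \EE\exp\big(\lambda\langle\omega_a-\kappa_a,v\rangle\big)\le\exp\big(\Delta\lambda^2\|v\|_2^2/8\big). \end{equation}

\emph{The minor arcs.} Fix $\tau$ and put $Z_a=\langle\omega_a-\kappa_a,v_{a,\tau}\rangle$. Let $Q$ be the box used in $\omega_a$, and write $e^{-\lambda_0}=(1-p_0)^{|Q|}$. The covariance of $\omega_a(c)$ and $\omega_a(c')$ is
\[ e^{-2\lambda_0}\big(e^{\lambda_0\Gamma(c-c')}-1\big),\qquad\text{where}\quad\Gamma(c)=\frac{|Q\cap(Q+c)|}{|Q|}=\sum_k\mu_Q(k)e(k\cdot c/K). \]
It therefore equals $\sum_k\mu^*(k)e(k\cdot(c-c')/K)$, where $\mu^*$ is the sum over $n\ge1$ of $e^{-2\lambda_0}\lambda_0^n/n!$ times the $n$-fold convolution of $\mu_Q$. The measure $\mu^*$ depends only on the sign of $a$. It is a combination of members of $\mathcal M$ with nonnegative coefficients of sum at most $1$. Since
\[ \EE|Z_a|^2=\sum_{k\in\mathcal K\setminus\mathcal B_a}\mu^*(k)\,|\Phi(k)S_{a,\tau}(k\cdot\vartheta_a)|^2, \]
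we obtain from \eqref{all} that
\begin{equation}\label{var} \sum_a\EE|Z_a|^2\le2C_0x\ell^{1+\eps/2}. \end{equation}
The uniform measure on $\mathcal K$ is also an average of members of $\mathcal M$, so Parseval's identity and \eqref{one} give
\begin{equation}\label{vnorm} \|v_{a,\tau}\|_2^2\le X^{o(1)}x/R . \end{equation}

Let $U_a$ be one of $\pm x^{-1/2}\operatorname{Re}Z_a$ and $\pm x^{-1/2}\operatorname{Im}Z_a$, with the same choice for all $a$. By \eqref{subg} and \eqref{vnorm}, $U_a$ is subgaussian with variance parameter $X^{o(1)}/R$. Hence
\[ \EE e^{U_a}\le1+\tfrac12\EE U_a^2+\EE\big(|U_a|^3e^{|U_a|}\big)\le1+\tfrac12\EE U_a^2+X^{o(1)}R^{-3/2}. \]
The $U_a$ with $a>0$ are independent, so by \eqref{var} we have $\EE\exp(\sum_{a>0}U_a)\le\exp(C_0\ell^{1+\eps/2}+o(1))$. The same holds for $a<0$. By Markov's inequality,
\begin{equation}\label{Zsum} \Big|\sum_{a>0}Z_a\Big|+\Big|\sum_{a<0}Z_a\Big|\ll x^{1/2}\ell^{1+\eps/2} \end{equation}
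except with probability $O(\exp(-\ell^{1+\eps/2}))$. Thus with probability $1-o(1)$ this holds for every test.

\emph{The major arcs.} Put $f_a=\Pi_a(\omega_a-\kappa_a)$. Each row of $\Pi_a$ has squared length $|\mathcal B_a|/|G|$. By \eqref{bad} and \eqref{subg}, with probability $1-o(1)$,
\begin{equation}\label{fsup} \|f_a\|_\infty\le A:=X^{-\eps/3}\qquad\text{for all }a. \end{equation}

To remove $f_a$ we work in $\mathbb R^G$. Let $\mathcal V_a\subset\ker\Pi_a$ be the convex hull of $0$ and the vectors $\pm\operatorname{Re}v/\|v\|_2$ and $\pm\operatorname{Im}v/\|v\|_2$, where $v$ runs over the nonzero $v_{a,\tau}$. Put
\[ \eta=X^{-\eps/10},\qquad\mathcal C_a=\Pi_a(\mathbb R^G)+\eta\mathcal V_a,\qquad\mathcal U_a=\{u\in\mathcal C_a:\|u\|_1=1\}. \]
We claim that, with probability $1-o(1)$,
\begin{equation}\label{spread} \sum_c\omega_a(c)|u(c)|\ge\frac14\qquad\text{for all }a\text{ and all }u\in\mathcal U_a . \end{equation}

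We use the contraction principle \cite[Theorem 4.12]{LT}. It states that if the $\xi_c$ are independent random signs, the $\phi_c$ are $1$-Lipschitz functions vanishing at $0$, and $u$ ranges over a bounded set, then
\[ \EE\sup_u\Big|\sum_c\xi_c\phi_c(u(c))\Big|\le2\,\EE\sup_u\Big|\sum_c\xi_cu(c)\Big| . \]
Let $C$ be a colour class, and let $\xi$ consist of random signs on $C$ and zeros elsewhere. Symmetrization, followed by contraction with $\phi_c(s)=\omega_a(c)|s|$, gives
\[ \EE\sup_{u\in\mathcal U_a}\Big|\sum_{c\in C}(\omega_a(c)-\kappa_a)|u(c)|\Big|\le4\,\EE\sup_{u\in\mathcal U_a}|\langle\xi,u\rangle| . \]
For $u\in\mathcal U_a$ we have $u-\Pi_au\in\eta\mathcal V_a$, and so
\[ |\langle\xi,u\rangle|\le\|\Pi_a\xi\|_\infty+\eta\max_{v\in\mathcal V_a}|\langle\xi,v\rangle| . \]
Each term on the right is a maximum of $X^{O(1)}$ sums of random signs whose coefficient vectors have length at most $\eta$. Its expectation is therefore $O(\eta\ell^{1/2})$. Summing over the colours and over $a$ gives $O(R\Delta\eta\ell^{1/2})=o(1)$. Since $\kappa_a=1/2+o(1)$, Markov's inequality proves \eqref{spread}.

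Fix an outcome for which \eqref{Zsum}, \eqref{fsup} and \eqref{spread} hold. Let
\[ \mathcal C_a^\circ=\{h\in\ker\Pi_a:\ \langle h,v\rangle\le1/\eta\text{ for all }v\in\mathcal V_a\} \]
be the polar of the closed convex set $\mathcal C_a$. We claim that $f_a$ lies in the closed convex set $\{g:|g|\le4A\omega_a\}+A\mathcal C_a^\circ$. If it does not, then by separation there is $u$ with $\|u\|_1=1$ and
\[ A\ge\langle f_a,u\rangle>4A\sum_c\omega_a(c)|u(c)|+A\sup_{h\in\mathcal C_a^\circ}\langle h,u\rangle . \]
Both terms on the right are nonnegative. So the supremum is less than $1$, and $u\in\mathcal C_a$ by the bipolar theorem. Also $\sum_c\omega_a(c)|u(c)|<1/4$. This contradicts \eqref{spread}.

As $f_a$ is orthogonal to $\mathcal V_a$, we have found a real function $g_a$ with
\[ |g_a|\le4A\omega_a,\qquad\Pi_ag_a=f_a,\qquad|\langle g_a,v_{a,\tau}\rangle|\le2A\eta^{-1}\|v_{a,\tau}\|_2\quad\text{for all }\tau . \]
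Put $w_a=(\delta/\kappa_a)(\omega_a-g_a)$. Since $\delta<1/2$, this takes values in $[0,1]$ for large $X$. It vanishes where $\omega_a$ does, so \eqref{disjoint} gives (i). Next, $w_a-\delta=(\delta/\kappa_a)(\omega_a-\kappa_a-g_a)$, which gives (ii). Finally, by \eqref{vnorm},
\[ \sum_a|\langle g_a,v_{a,\tau}\rangle|\le A\eta^{-1}R^{1/2}X^{o(1)}x^{1/2}\le x^{1/2}, \]
and together with \eqref{Zsum} this gives (iii).
\end{proof}

\section{Proofs of Corollary \ref{cor1} and Theorem \ref{thm2}}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{thm1} it remains to show that $\Ex_\cP(X)\ll X^{1/2+\eps}$ for every regular $\cP$. Let $W$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
\[ T(\alpha)=\sum_n(\Lambda_\cP(n)-\Lambda(n))W(n/X)e(n\alpha). \]
Write $\alpha=a/q+\beta$ with $(a,q)=1$, $q\le X^{1/2}$ and $|\beta|\le1/(qX^{1/2})$. Split $T$ into dyadic pieces with smooth weights $w(n/x)$. The pieces with $x\le X^{3/4}$ contribute $O(X^{3/4})$.

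For the other pieces write $w(u)e(x\beta u)=\int\widetilde w(t)u^{-it}\,dt$. By Plancherel's theorem $\|\widetilde w\|_2\ll1$ and $\|t\widetilde w(t)\|_2\ll1+x|\beta|$. Hence $\|\widetilde w\|_1\ll(1+x|\beta|)^{1/2}$, and the range $|t|>x^4$ contributes $O(1/x)$ to this norm. Expanding $e(pa/q)$ in characters and using \eqref{reg}, we get
\[ T(\alpha)\ll q^{1/2}(1+X|\beta|)^{1/2}X^{1/2+\eps}\ll X^{3/4+\eps}. \]
By Parseval's identity,
\[ \sum_{n\le X}(\psi_{2,\cP}(n)-\psi_2(n))^2\ll\sup_\alpha|T(\alpha)|^2\sum_{n\le2X}(\Lambda_\cP(n)+\Lambda(n))^2\ll X^{5/2+3\eps}. \]
So \eqref{HL} holds for $\psi_{2,\cP}$. If $n$ is not a sum of two elements of $\cP$, then only proper prime powers contribute to $\psi_{2,\cP}(n)$, which is then $O(n^{1/2}\log^2n)$. The bound follows on summing over dyadic ranges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For real sequences put $\mathcal Q_N(f_1,f_2)=\sum_{m+n\le N}f_1(m)f_2(n)$ and $\mathcal Q_N(f)=\mathcal Q_N(f,f)$. Suppose that $f_i$ is supported on $[1,N]$, and that for every $k$ its sum over any $k$ consecutive integers is at most $A_ik^{1/2}$ in absolute value. Then
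\begin{equation}\label{Qbound} \mathcal Q_N(f_1,f_2)\ll A_1A_2N\log N . \end{equation}
To see this, let $D_k(\alpha)=\sum_{n\le k}e(n\alpha)$ and $\widehat f(\alpha)=\sum_nf(n)e(n\alpha)$. Then $\mathcal Q_N(f_1,f_2)=\int\widehat f_1\widehat f_2\overline{D_N}$, and $|D_N|\ll\sum_k|D_k|^2/k$, where $k\le N$ runs over the powers of $2$. Parseval's identity gives $\int|\widehat f_iD_k|^2\ll A_i^2kN$, and \eqref{Qbound} follows by the Cauchy--Schwarz inequality.

Let $N$ be a large power of $4$ and $\ell=\log N$. Let $h$ run over the powers of $2$ in $[N^{4/5},N^{9/10}]$, and put
\[ g_N(u)=\ell\sum_hh^{-1/2}\cos\Big(\frac{2\pi u}h-\frac\pi4\Big)\quad\text{for }\frac N4<u\le\frac{3N}4, \]
and $g_N(u)=0$ otherwise. Then $g_N\ll\ell N^{-2/5}$, and $g_N$ has total variation $O(\ell N^{-1/5})$. Its sum over $k$ consecutive integers is $\ll\ell\sum_h\min(kh^{-1/2},h^{1/2})\ll\ell k^{1/2}$.

Each $h$ divides $N/4$. Summing the geometric series, we find for integers $N/4<m\le3N/4$ that
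\[ \sum_{n\le N-m}g_N(n)=c_N-\frac\ell{2\pi}\sum_hh^{1/2}\cos\Big(\frac{2\pi m}h-\frac\pi4\Big)+O(\ell N^{-2/5}), \]
with $c_N$ independent of $m$. On this range the cosines are orthogonal to each other and to the constants. Therefore
\[ \mathcal Q_N(g_N)=-\frac{N\ell^2}{8\pi}\sum_h1+O(N),\qquad\text{and so}\quad|\mathcal Q_N(g_N)|\gg N\ell^3 . \]

Let $\Lambda'$ be the restriction of $\Lambda$ to the primes. By the trivial estimate, or by \eqref{GRH} and partial summation, the sum of $(\Lambda'-1)g_N$ over $k$ consecutive integers is
\[ \ll\min(k\ell^2N^{-2/5},\ \ell^3N^{3/10})\ll k^{1/2}. \]
Hence \eqref{Qbound} gives $\mathcal Q_N(\Lambda'g_N)=\mathcal Q_N(g_N)+O(N\ell^2)$. For any sequence $f$,
\[ \mathcal Q_N(f+\Lambda'g_N)+\mathcal Q_N(f-\Lambda'g_N)-2\mathcal Q_N(f)=2\mathcal Q_N(\Lambda'g_N), \]
so one of the three values on the left is $\gg N\ell^3$ in absolute value. The functions $g_{N'}$ with $N'>N$ vanish on $[1,N]$. We may therefore choose $\epsilon_N\in\{-1,0,1\}$ successively so that, with $g=\sum_N\epsilon_Ng_N$ and $f=\Lambda-1+\Lambda'g$,
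\begin{equation}\label{large} |\mathcal Q_N(f)|\gg N\log^3N\qquad\text{for all large powers $N$ of $4$}. \end{equation}
An interval of length $k\ge1$ meets the supports of only $O(1)$ of the $g_N$ with $N>k$, and each $g_N$ with $N\le k$ contributes $O(N^{1/2}\log N)$. So for any interval $I\subset[0,2x]$ of length $k\ge1$,
\begin{equation}\label{gsum} \sum_{n\in I}\Lambda'(n)g(n)\ll k^{1/2}\log x . \end{equation}

Put $y(p)=\delta(1+g(p))$, which lies in $[0,1]$ if we start from a large enough $N$. We check \eqref{yreg}. The terms with $N\le x^{1/2}$ contribute $O(x^{1/2})$. For $x^{1/2}<N<4x$, the error term in \eqref{GRH} contributes $O(N^{3/10}\ell^3)$. The main term gives integrals of $\ell h^{-1/2}e(\pm u/h)u^{-it}$ over a subinterval of $[N/4,3N/4]$. By the first derivative test these are $O(\ell h^{1/2})$ unless $|t|\asymp N/h$. That happens for $O(1)$ values of $h$, and the second derivative test then gives $O(\ell N^{1/2})$. Summing over $h$ and $N$ proves \eqref{yreg}.

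Put each prime $p$ into $\cP$ independently with probability $y(p)$. As in the proof of Theorem \ref{thm1}, $\cP$ is almost surely regular. We have $\Lambda_\cP-1=f+\xi$, where $\xi$ is supported on the primes, and the $\xi(p)\ll\log p$ are independent with mean zero. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely
\[ \Big|\sum_{p\in I}\xi(p)\Big|^2\ll\log x\sum_{p\in I}\log^2p \]
for all $x\ge2$ and all intervals $I\subset[0,2x]$. Integrate this, and combine it with \eqref{gsum} and the bounds for $H$ and $J$ recalled in Section 1. This gives \eqref{HJ}. The proof of \cite[Theorem 2]{GS} applies to any real sequence of polynomial growth in place of $\Lambda$, and with \eqref{HJ} it gives $E_\cP(N)\ll N\log^3N$.

Finally,
\[ E_\cP(N)=\mathcal Q_N(f)+2\mathcal Q_N(f,\xi)+\mathcal Q_N(\xi). \]
The partial sums of $f$ up to $N$ are $O(N^{1/2}\ell^2)$, so $\EE\,\mathcal Q_N(f,\xi)^2\ll N^2\ell^5$. Also $\EE\,\mathcal Q_N(\xi)^2\ll(\sum_{p\le N}\log^2p)^2\ll N^2\ell^2$. By \eqref{large} and Chebyshev's inequality, $|E_\cP(N)|\ge\frac12|\mathcal Q_N(f)|$ with probability $1-O(1/\ell)$. Almost surely this happens for infinitely many $N$, and then $E_\cP(N)=\Omega(N\log^3N)$.
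\end{proof}

\end{document}
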